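# Solitons at arbitrary band edges and excitation thresholds for NLS/GP equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ground states of the nonlinear Schrödinger / Gross–Pitaevskii (NLS/GP) equation with a bounded periodic potential on $\mathbb R^d$, at a distance $\lambda\to0$ from an arbitrary band edge. No symmetry, smoothness or simplicity is assumed. For the nonlinearity $|\psi|^{2\sigma}\psi$ there are two possibilities.

- If the effective masses are finite, ground states are Bloch waves modulated by a ground state of an effective system. Their power is asymptotic to $Z\lambda^{1/\sigma-d/2}$ with $Z>0$.
- Otherwise the power is $O(\lambda^{1/\sigma-d/2+1/4})$, and the exponent is sharp.

In the critical case $\sigma=2/d$, a gap has a positive excitation threshold exactly when the first possibility holds. We also disprove the soliton excitation threshold conjecture of Ilan and Weinstein in every dimension. For each $d\ge2$ there is a single analytic potential which supports solitons of arbitrarily small $H^1$ norm.

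**Key words.** Gap solitons, effective mass, homogenization, excitation threshold.

## 1. Introduction and Outline

In a periodic medium, small solitons form at frequencies just inside a spectral gap. Their shape is governed by the band structure at the nearby edge. We study this for
$$
i\partial_t\psi=-\Delta\psi+V(x)\psi+g|\psi|^{2\sigma}\psi,\qquad x\in\mathbb R^d, \tag{1.1}
$$
where $V$ is periodic and $g=-1$ (focusing) or $g=+1$ (defocusing). A *soliton* of frequency $\mu$ is a nonzero $u\in H^1(\mathbb R^d)$ with
$$
(-\Delta+V)u+g|u|^{2\sigma}u=\mu u. \tag{1.2}
$$
It gives the standing wave $e^{-i\mu t}u$, and its *power* is $\mathcal P[u]=\|u\|_2^2$.

Ilan and Weinstein [IW] treated smooth potentials with a point of symmetry, for $d\le3$ and integer $\sigma$. At the bottom of the spectrum they constructed two-scale solitons and computed their power, which has a positive limit when $\sigma=2/d$. They extended the construction to edges of finite gaps that are simple, are attained at $k=0$ and have a definite Hessian. This leaves three questions.

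- **(Q1) Structure.** What do solitons look like near a general edge, where several quasimomenta and several bands may take part?
- **(Q2) Limiting power.** For $\sigma=2/d$, does the power always have a limit at the edge, and when is it positive?
- **(Q3) Excitation thresholds.** Let $g=-1$ and $\sigma=2/d$. It is conjectured in [IW, Remark 3.3] that solutions whose power is below the minimal soliton power in the semi-infinite gap decay, at least in $L^2_{\rm loc}$. Is this true?

### 1.1. Outline of results

1. **Theorem 3.1** gives the profile and the power of ground states at every nondegenerate edge, and at a class of degenerate ones.
2. **Theorem 3.2** shows that at every degenerate edge the power drops by at least a factor $\lambda^{1/4}$.
3. **Corollary 3.3** answers (Q2) at every edge and characterizes the gaps that have a positive threshold.
4. **Theorem 3.4** answers (Q3) in the negative, for an open set of potentials in each dimension.

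**Previous work.** Ground states exist at every gap frequency [P, SW]. For $\sigma<2/d$, bifurcation from a general edge goes back to Heinz, Küpper and Stuart [HKS]. Troestler [T] obtained solutions with $\|u\|_{H^1}^2=O(\lambda^{1/\sigma-d/2})$ in that range. These bounds identify neither the profile nor the leading constant.

Profiles at edges with several quasimomenta were justified for $d=2$ in [DPS, DU]. Those papers assume definite Hessians and the existence of a reversible, nondegenerate solution of the coupled mode equations. Here no hypothesis on the effective system is needed.

Tao and Yang [TY] proved that, for a residual set of bounded potentials, all edges are simple and nondegenerate. Degenerate edges are known for discrete operators [FK] and quantum graphs [BK].

Our proofs use the dual variational method, applied to periodic NLS by Alama and Li [AL], and a resolvent approximation in the spirit of Birman [Bi]. Anisotropic test functions at a spectral threshold were used for the biharmonic NLS by Lenzmann and Weth [LW].

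**Outline.** Section 2 contains background and Section 3 the main results. They are proved in Sections 4–6, and Section 7 is a summary. Appendix A constructs a potential with a quartic edge.

### 1.2. Notation

1. $H=-\Delta+V$, $p=2\sigma+2$, $p'=p/(p-1)$ and $r=p/(p-2)=1+1/\sigma$.
2. $\Gamma$ is the period lattice, $\Gamma^*$ is its dual, and $\mathcal B^*$ is a cell of $\Gamma^*$.
3. $\operatorname{Av}$ is the mean value of a periodic or almost periodic function. The norms of $L^q_{\rm per}$ and $H^1_{\rm per}$ are defined with $\operatorname{Av}$.
4. Inner products are conjugate-linear in the first slot, and the Fourier transform is unitary.

We assume throughout:

- **(H1)** $V\in L^\infty(\mathbb R^d)$ is real and $\Gamma$-periodic, and $d\ge1$.
- **(H2)** $\sigma>0$, and $\sigma<2/(d-2)$ if $d\ge3$. In particular $r>d/2$.

## 2. Background

### 2.1. Solitons and ground states

Let $(a,b)$ be a spectral gap of $H$, with $a=-\infty$ allowed. If $g=-1$, put $E_*=b$. If $g=+1$, assume $a>-\infty$ and put $E_*=a$. We call $E_*$ *the edge*, and set
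$$
L=g(E_*-H),\qquad \mu=E_*+g\lambda,\qquad 0<\lambda<b-a.
$$
Then $0\in\operatorname{spec}L$, the interval $(a-b,0)$ contains no spectrum of $L$, and (1.2) becomes
$$
(L+\lambda)u=|u|^{p-2}u. \tag{2.1}
$$
The action of a solution is $(\frac12-\frac1p)\|u\|_p^p$. A *ground state* is a soliton of least action at its frequency. Real solitons with frequency in a gap decay exponentially [P].

We use Lions' lemma [Li] in the following form. A bounded sequence in $H^1$ that does not tend to zero in $L^p$ has, after translations by $\Gamma$, a subsequence with a nonzero weak limit.

Let $K=(L+\lambda)^{-1}=K_+-K_-$ be the splitting into positive and negative parts. Let $\Pi_+$ be the spectral projection of $L$ on $[0,\infty)$, and put
$$
\kappa=\kappa(\lambda)=\sup\{\langle f,Kf\rangle:\ \|f\|_{p'}=1\}.
$$

**Lemma 2.1.**

1. *Ground states exist, and at least one is real. They are the solitons with $\|u\|_p^p=\kappa^{-r}$.*
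2. *Suppose that $L+\lambda$ has no spectrum in $(-\gamma,\gamma')$, where $0<\gamma'\le\gamma$. There is a constant $C_0$, depending only on $d,p,\gamma$ and a bound for $\|V-\mu\|_\infty$, such that*
$$
\mathcal P[u]\le \frac1{\gamma'}\Big(1+\frac{2C_0}{\kappa}\Big)\kappa^{-r}\quad\text{for every ground state }u, \tag{2.2}
$$
$$
\|v\|_p^2\le(\kappa+C_0)\langle v,(L+\lambda)v\rangle\quad\text{for }v\in H^1\cap\operatorname{Ran}\Pi_+. \tag{2.3}
$$

*Proof.* The operator $K$ maps $H^{-1}$ to $H^1$ and has some positive spectrum, so $0<\kappa<\infty$. If $u$ is a soliton and $f=|u|^{p-2}u$, then $u=Kf$. Hence
$$
\|u\|_p^p=\langle f,Kf\rangle\le\kappa\|u\|_p^{2p-2},\qquad\text{that is,}\qquad\|u\|_p^p\ge\kappa^{-r}.
$$

Real $f$ suffice in the definition of $\kappa$. Indeed, $K$ is real, and $\|\operatorname{Re}f\|_{p'}^2+\|\operatorname{Im}f\|_{p'}^2\le\|f\|_{p'}^2$ because $p'<2$. Ekeland's principle gives real $f_n$ with $\|f_n\|_{p'}=1$ and
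$$
Kf_n-\kappa|f_n|^{p'-2}f_n\to0\quad\text{in }L^p .
$$
The functions $Kf_n$ are bounded in $H^1$ and $\|Kf_n\|_p\to\kappa$. After translations, a subsequence converges to some $v\ne0$, weakly in $H^1$ and strongly in $L^p_{\rm loc}$.

It follows that $f_n\to f=|v/\kappa|^{p-2}v/\kappa$ in $L^{p'}_{\rm loc}$ and weakly in $L^{p'}$. Thus $v=Kf$ and $\|f\|_{p'}\le1$. The function $u=\kappa^{-(p-1)/(p-2)}v$ solves (2.1) and has $\|u\|_p^p\le\kappa^{-r}$. This proves part 1.

For part 2, the spectral theorem gives
$$
K_-\le C(1+|H-\mu|)^{-1},\qquad K^2\le(K+2K_-)/\gamma'.
$$
The first inequality and Sobolev's inequality give $\langle f,K_-f\rangle\le C_0\|f\|_{p'}^2$. For a ground state, $\mathcal P[u]=\langle f,K^2f\rangle$ and $\kappa\|f\|_{p'}^2=\kappa^{-r}$, so (2.2) follows. Finally, (2.3) follows by duality from
$$
|\langle f,v\rangle|^2\le\langle f,K_+f\rangle\,\langle v,(L+\lambda)v\rangle.\qquad\square
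$$

### 2.2. Spectral theory for periodic potentials

The Bloch transform $\tilde u(x;k)=\sum_{m\in\Gamma^*}e^{im\cdot x}\hat u(k+m)$ is unitary from $L^2(\mathbb R^d)$ to $L^2(\mathcal B^*;L^2_{\rm per})$. It turns $H$ into the family $H(k)=-(\nabla+ik)^2+V$, and $L$ into $L(k)=g(E_*-H(k))$.

**Lemma 2.2.** *We have*
$$
\|u\|_p\le C\|\tilde u\|_{L^{p'}(\mathcal B^*;L^p_{\rm per})}. \tag{2.4}
$$
*If $T$ has fibers $T(k)$ and $t(k)=\|T(k)\|_{L^{p'}_{\rm per}\to H^1_{\rm per}}$, then*
$$
\|T\|_{L^{p'}\to L^p}\le C\|t\|_{L^r(\mathcal B^*)},\qquad \|T\|_{L^{p'}\to H^1}\le C\|t\|_{L^{2r}(\mathcal B^*)}. \tag{2.5}
$$

*Proof.* For fixed $x$, the numbers $u(x+n)$, $n\in\Gamma$, are a constant multiple of the Fourier coefficients of $k\mapsto e^{ik\cdot x}\tilde u(x;k)$. The Hausdorff–Young inequality in $k$, followed by Minkowski's inequality, gives (2.4). It also gives $\|\tilde f\|_{L^p(\mathcal B^*;L^{p'}_{\rm per})}\le C\|f\|_{p'}$. Now (2.5) follows from Hölder's inequality, since $\frac1{p'}=\frac1r+\frac1p$ and $\frac12=\frac1{2r}+\frac1p$. ∎

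Let $\Sigma$ be the compact set of $k\in\mathbb R^d/\Gamma^*$ with $\ker L(k)\ne\{0\}$. Fix $k_0\in\Sigma$ and let $m=\dim\ker L(k_0)$.

Analytic perturbation theory [Ka] gives maps $J(\xi):\mathbb C^m\to H^2_{\rm per}$, analytic for small $\xi$. Each is an $L^2_{\rm per}$-isometry onto the spectral subspace of the $m$ eigenvalues of $L(k_0+\xi)$ near zero. Put
$$
M(\xi)=J(\xi)^*L(k_0+\xi)J(\xi).
$$
Because of the gap, $M(\xi)\ge0$. Also $M(0)=0$, so $M$ has no linear term. Its quadratic term $M^{(2)}(\xi)\ge0$ is the matrix version of the inverse effective mass tensor.

For $\ell\in\mathbb N^d$, write
$$
S_\lambda=\operatorname{diag}\big(\lambda^{1/(2\ell_i)}\big),\qquad \rho(\xi)=\sum_i\xi_i^{2\ell_i},\qquad \nu=\sum_i\frac1{2\ell_i}\le\frac d2 .
$$

**Definition 2.3.** The edge is *nondegenerate* if, at every point of $\Sigma$, $M^{(2)}(\xi)$ is positive definite for all $\xi\ne0$. Otherwise it is *degenerate*.

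The edge has *type $\ell$* if, at every point of $\Sigma$, $\lambda^{-1}M(S_\lambda\eta)$ converges locally uniformly as $\lambda\to0$ to a matrix that is positive definite for all $\eta\neq0$.

Thus nondegenerate means type $(1,\dots,1)$, and then $\nu=d/2$. The bottom of the spectrum is nondegenerate [KS], and so is every edge when $d=1$ [E].

At an edge of type $\ell$, write $\xi=S_\lambda\eta$ with $\rho(\eta)=1$. This shows that $M(\xi)\ge c\rho(\xi)$ for small $\xi$. Hence the points of $\Sigma$ are isolated, and $\Sigma$ is finite.

## 3. Main Results

Suppose first that the edge has type $\ell$. Let $\Sigma=\{k_1,\dots,k_n\}$, with corresponding $m_j,J_j,M_j$. Put $N=\sum m_j$ and
$$
A_j(\eta)=\lim_{\lambda\to0}\lambda^{-1}M_j(S_\lambda\eta),\qquad A=\bigoplus_j A_j .
$$
Then $A$ is a polynomial, $A(S_\lambda\eta)=\lambda A(\eta)$, and $c\rho\le A\le C\rho$. For $z=(z_j)\in\mathbb C^N$, define
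$$
\Phi(x)z=\sum_je^{ik_j\cdot x}\,[J_j(0)z_j](x),\qquad \mathcal N(z)=\operatorname{Av}|\Phi z|^p .
$$
The entries of the row $\Phi$ are the Bloch waves at the edge. They are bounded and Lipschitz, by elliptic regularity. Since $\operatorname{Av}|\Phi z|^2=|z|^2$, we have $|z|^p\le\mathcal N(z)\le C|z|^p$.

For $F:\mathbb R^d\to\mathbb C^N$, set
$$
\|F\|_X^2=\langle F,(A(-i\nabla)+1)F\rangle,\qquad \|F\|_{\mathcal N}^p=\int\mathcal N(F)\,dy,\qquad \Lambda=\sup_{F\ne0}\frac{\|F\|_{\mathcal N}^2}{\|F\|_X^2}.
$$
The space $X$ of functions with $\|F\|_X<\infty$ embeds in $H^1$, so $0<\Lambda<\infty$. Let $\mathcal G$ be the set of maximizers normalized by $\|F\|_X^2=\|F\|_{\mathcal N}^p$. This common value is $\Lambda^{-r}$. The elements of $\mathcal G$ are the least action solutions of the *effective system*
$$
A(-i\nabla)F+F=\operatorname{Av}_x\big(\Phi(x)^*\,|\Phi(x)F|^{p-2}\,\Phi(x)F\big).
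$$

**Theorem 3.1.** *Let the edge have type $\ell$.*

1. *$\mathcal G$ is not empty, and every $F\in\mathcal G$ has the same power*
$$Z=(1-\nu/r)\Lambda^{-r}>0 .$$
2. *As $\lambda\to0$, uniformly over all ground states $u$ of (2.1),*
$$
\inf_{F\in\mathcal G}\big\|u-\lambda^{\frac1{2\sigma}}\,\Phi(x)F(S_\lambda x)\big\|_{H^1}=o(\|u\|_2),
$$
$$
\mathcal P[u]=(Z+o(1))\,\lambda^{\frac1\sigma-\nu}.
$$

*In particular, $\mathcal P[u]\sim Z\lambda^{1/\sigma-d/2}$ at every nondegenerate edge.*

**Remark 3.1.** Suppose that $A(\eta)=(\eta\cdot A_0\eta)I$ for a real symmetric matrix $A_0$. Put $\gamma_{\rm eff}=\max_{|z|=1}\mathcal N(z)$. Replacing $F$ by $z|F|$, with $z$ a maximizer, does not decrease the quotient defining $\Lambda$. Hence
$$
Z=(\det A_0)^{1/2}\,\gamma_{\rm eff}^{-1/\sigma}\,\mathcal P[R],
$$
where $R$ is the positive radial $H^1$ solution of $-\Delta R+R=R^{2\sigma+1}$.

For $N=1$ this is the constant $\zeta_*\mathcal P[R]$ of [IW, Theorem 3.2], now obtained without symmetry or smoothness. As a second example, let $\sigma=1$ and $\Sigma=\{\pm k_0\}$, with simple eigenvalues and $4k_0\notin\Gamma^*$. If $w$ is the normalized Bloch wave, then
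$$
\mathcal N(z)=\big(|z_1|^4+|z_2|^4+4|z_1z_2|^2\big)\operatorname{Av}|w|^4 .
$$
So the one-wave value of $Z$ is multiplied by $2/3$.

**Theorem 3.2.** *At every degenerate edge, ground states satisfy*
$$
\|u\|_{H^1}^2\le C\lambda^{\frac1\sigma-\frac d2+\frac14}\qquad\text{for small }\lambda .
$$
*For each $d\ge2$ there is a real-analytic potential for which $\mathcal P[u]$ has exactly this order.*

At a degenerate edge, bifurcation from zero in $H^1$ therefore extends from the range $\sigma<2/d$ of [HKS, T] to $\sigma<4/(2d-1)$.

**Corollary 3.3.** *Let $\sigma=2/d$. At every edge, the power of ground states has a finite limit $\mathcal P_{\rm edge}$ as $\lambda\to0$. The following are equivalent.*

1. *The edge is nondegenerate.*
2. *$\mathcal P_{\rm edge}>0$.*
3. *The powers of all solitons with frequency in $(a,b)$ have a positive lower bound.*

For the last result, let $\mathcal P_{\min}(V)$ be the infimum of $\mathcal P[u]$ over all focusing solitons with $\mu\le\inf\operatorname{spec}H$. This is at most the minimal power in [IW], which is taken along one branch. Call $V$ *symmetric* if it is even in each coordinate about some point.

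**Theorem 3.4.** *Let $g=-1$ and $\sigma=2/d$. Then $\mathcal P_{\min}(V)>0$ for every $V$, and the following hold.*

1. *For each $d\ge2$ there is a real-analytic symmetric periodic potential which has exponentially decaying solitons of arbitrarily small $H^1$ norm.*
2. *For each $d\ge1$ and $\varepsilon>0$ there are a lattice $\Gamma$ and a smooth symmetric $\Gamma$-periodic potential $V_0$ with the following property. Every $\Gamma$-periodic $V$ sufficiently close to $V_0$ in $L^\infty$ has an exponentially decaying soliton with*
$$\mathcal P[u]<\varepsilon\,\mathcal P_{\min}(V).$$

**Remark 3.2.** A standing wave does not decay in $L^2_{\rm loc}$ or in any $L^q$. So part 2 disproves every form of the conjecture in (Q3), in both cases $(d,\sigma)=(1,2)$ and $(2,1)$ for which it was stated. By part 1, when $d=2$ it cannot be repaired by using a smaller positive threshold. The period can be normalized by the scaling $V\mapsto s^2V(sx)$, which preserves powers when $\sigma=2/d$.

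## 4. Homogenization: proof of Theorem 3.1

### 4.1. The effective problem

**Lemma 4.1.** *If $\|F_n\|_X^2\to\Lambda^{-r}$ and $\|F_n\|_{\mathcal N}^p\to\Lambda^{-r}$, then a subsequence of translates of $F_n$ converges in $X$ to an element of $\mathcal G$.*

*Proof.* By Lions' lemma we may assume that $F_n\to F\ne0$ weakly in $X$ and almost everywhere. Put $\theta=\Lambda^r\|F\|_X^2\in(0,1]$. Then $\Lambda^r\|F_n-F\|_X^2\to1-\theta$.

Since $\mathcal N^{1/p}$ is a norm on $\mathbb C^N$, the Brezis–Lieb lemma [BL] gives
$$
\|F_n\|_{\mathcal N}^p=\|F\|_{\mathcal N}^p+\|F_n-F\|_{\mathcal N}^p+o(1).
$$
The definition of $\Lambda$ then yields $1\le\theta^{p/2}+(1-\theta)^{p/2}$. Hence $\theta=1$ and the convergence is strong. ∎

Applied to a normalized maximizing sequence, the lemma shows that $\mathcal G\neq\emptyset$.

Let $F\in\mathcal G$ and $T=\langle F,A(-i\nabla)F\rangle$. The quotient defining $\Lambda$, evaluated at $F(S_t\,\cdot)$, is a constant multiple of $t^{\nu/r}/(tT+\mathcal P[F])$. It is maximal at $t=1$, so $T=(\nu/r)\|F\|_X^2$. Hence $\mathcal P[F]=(1-\nu/r)\Lambda^{-r}$, which proves part 1.

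### 4.2. Averaging

Write $(\Psi_\lambda F)(x)=\Phi(x)F(S_\lambda x)$. For $\lambda\le1$,
$$
\|\Psi_\lambda F\|_p\le C\lambda^{-\nu/p}\|F\|_p,\qquad\|\Psi_\lambda F\|_{H^1}\le C\lambda^{-\nu/2}\|F\|_{H^1}. \tag{4.1}
$$

**Lemma 4.2.** *As $\lambda\to0$, $\ \lambda^{\nu/p}\|\Psi_\lambda F\|_p-\|F\|_{\mathcal N}\to0$ uniformly on bounded subsets of $H^1$.*

*Proof.* The function $|\Phi z|^p$ is almost periodic. So its averages over cubes of side $s$ tend to $\mathcal N(z)$ as $s\to\infty$, uniformly in the position of the cube. By compactness the convergence is also uniform for $|z|=1$. Let $\omega(s)\to0$ bound the error.

Tile $\mathbb R^d$ by cubes $Q$ of side $s$. Let $\bar F$ equal the average of $F$ on each box $S_\lambda Q$. Summing over the cubes gives
$$
\big|\lambda^\nu\|\Psi_\lambda\bar F\|_p^p-\|\bar F\|_{\mathcal N}^p\big|\le\omega(s)\|F\|_p^p .
$$
For fixed $s$ the diameter of the boxes tends to zero. By Poincaré's inequality, $\|F-\bar F\|_2\to0$ uniformly. Also $F-\bar F$ is bounded in $L^q$ for some $q>p$, so $\|F-\bar F\|_p\to0$ uniformly. Use (4.1), let $\lambda\to0$, and then let $s\to\infty$. ∎

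### 4.3. The resolvent near the edge

Choose $\mathcal B^*$ with the $k_j$ in its interior. Fix $\rho_0$ so small that the sets $\{\rho(k-k_j)\le\rho_0\}$ are disjoint and lie in $\mathcal B^*$, and that $M_j\ge c\rho$ on them. Define $K^0$ by the fibers
$$
K^0(k_j+\xi)=J_j(0)\,(A_j(\xi)+\lambda)^{-1}J_j(0)^*\qquad\text{for }\rho(\xi)\le\rho_0,
$$
and $K^0(k)=0$ elsewhere.

**Lemma 4.3.** *As $\lambda\to0$,*
$$
\|K-K^0\|_{L^{p'}\to L^p}=o(\lambda^{\frac\nu r-1}),\qquad\|K-K^0\|_{L^{p'}\to H^1}=o(\lambda^{\frac\nu{2r}-1}).
$$

*Proof.* On the $j$th set, $K(k_j+\xi)$ is $J_j(\xi)(M_j(\xi)+\lambda)^{-1}J_j(\xi)^*$ plus the contribution of the other eigenvalues. Those eigenvalues stay uniformly away from zero, as do all eigenvalues for $k$ outside the sets. Their contribution is therefore uniformly bounded from $H^{-1}_{\rm per}$ to $H^1_{\rm per}$.

Consequently, the function $t$ of Lemma 2.2 for $K-K^0$ satisfies $t\le C+t_1$. Here $t_1$ vanishes outside the sets, and on them
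$$
t_1(k_j+\xi)=\big\|J_j(\xi)(M_j(\xi)+\lambda)^{-1}J_j(\xi)^*-K^0(k_j+\xi)\big\|_{L^{p'}_{\rm per}\to H^1_{\rm per}} .
$$
By Definition 2.3, $\lambda\,t_1(k_j+S_\lambda\eta)\to0$ for each $\eta$. This quantity is at most $C(1+\rho(\eta))^{-1}$, which lies in $L^q(\mathbb R^d)$ for $q>\nu$.

Since $r>\nu$, dominated convergence gives $\|t\|_{L^q}=o(\lambda^{\nu/q-1})$ for $q=r$ and $q=2r$. Now apply (2.5). ∎

### 4.4. Conclusion of the proof

Let $X_\lambda\subset X$ consist of the $F$ with $\hat F$ supported in $\{\rho\le\rho_0/\lambda\}$. For such $F$, the Bloch transform of $\Psi_\lambda F$ at $k_j+\xi$ is $\lambda^{-\nu}J_j(0)\hat F_j(S_\lambda^{-1}\xi)$. It vanishes outside the sets of Section 4.3. Hence
$$
\|\Psi_\lambda F\|_2^2=\lambda^{-\nu}\|F\|_2^2,\qquad K^0=\lambda^{\nu-1}\Psi_\lambda\Psi_\lambda^\dagger, \tag{4.2}
$$
where $\Psi_\lambda^\dagger$ is the adjoint of $\Psi_\lambda:X_\lambda\to L^2$.

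The spaces $X_\lambda$ increase as $\lambda\to0$ and have dense union. So by duality and Lemma 4.2,
$$
\sup_{\|f\|_{p'}=1}\langle f,K^0f\rangle=\lambda^{\nu-1}\|\Psi_\lambda\|_{X_\lambda\to L^p}^2=(\Lambda+o(1))\lambda^{\frac\nu r-1}.
$$
Lemma 4.3 now gives
$$
\kappa(\lambda)=(\Lambda+o(1))\,\lambda^{\frac\nu r-1}. \tag{4.3}
$$

Let $u$ be a ground state and $f=|u|^{p-2}u$. By Lemma 2.1 and (4.3),
$$
\|u\|_p^p=\langle f,Kf\rangle\sim\Lambda^{-r}\lambda^{r-\nu},\qquad\kappa\|f\|_{p'}=\|u\|_p .
$$
Put $F_\lambda=\lambda^{\nu-1-1/(2\sigma)}\Psi_\lambda^\dagger f$. By (4.2),
$$
K^0f=\lambda^{\frac1{2\sigma}}\Psi_\lambda F_\lambda,\qquad\langle f,K^0f\rangle=\lambda^{r-\nu}\|F_\lambda\|_X^2 .
$$

Lemma 4.3 gives $\|u-K^0f\|_p=o(\|u\|_p)$. Pairing with $f$ shows that $\|F_\lambda\|_X^2\to\Lambda^{-r}$. Lemma 4.2 then shows that $\|F_\lambda\|_{\mathcal N}^p\to\Lambda^{-r}$. By Lemma 4.1 and the translation invariance of $\mathcal G$,
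$$
\operatorname{dist}_X(F_\lambda,\mathcal G)\to0 .
$$

Finally, $\|f\|_{p'}=O(\lambda^{(r-\nu)/p'})$ and $\frac1{p'}=\frac12+\frac1{2r}$. The second estimate of Lemma 4.3 therefore gives
$$
\|u-\lambda^{\frac1{2\sigma}}\Psi_\lambda F_\lambda\|_{H^1}=o\big(\lambda^{\frac12(\frac1\sigma-\nu)}\big).
$$
With (4.2) and $\|F_\lambda\|_2^2\to Z$, this gives the asymptotics of the power. With (4.1), it gives the asymptotics of the profile. The argument applies to any choice of ground states, so the limits are uniform. ∎

## 5. Degenerate edges and thresholds

*Proof of Theorem 3.2.* After a rotation, there are $k_0\in\Sigma$ and a unit vector $z$ with $\langle z,M^{(2)}(e_1)z\rangle=0$. Write $\xi=(\xi_1,\xi')$.

The analytic function $\langle z,M(\xi)z\rangle$ is nonnegative. So its quadratic part depends only on $\xi'$, and its $\xi_1^3$ coefficient vanishes. All remaining terms are $O(\xi_1^4+|\xi'|^2)$. Thus
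$$
\langle z,M(\xi)z\rangle\le C(\xi_1^4+|\xi'|^2).
$$

Take $\ell=(2,1,\dots,1)$, so that $\nu=d/2-1/4$. We do not assume that the edge has this type. Fix $G\ne0$ with $\hat G\in C_c^\infty$, and define $v\in\operatorname{Ran}\Pi_+$ by
$$
\tilde v(\cdot\,;k_0+\xi)=\lambda^{-\nu}\hat G(S_\lambda^{-1}\xi)\,J(\xi)z .
$$
Then $\langle v,(L+\lambda)v\rangle\le C\lambda^{1-\nu}$.

Replacing $J(\xi)$ by $J(0)$ gives the function
$$
v_0(x)=e^{ik_0\cdot x}[J(0)z](x)\,G(S_\lambda x).
$$
Periodic averaging shows that $\|v_0\|_p\ge c\lambda^{-\nu/p}$. By (2.4), $\|v-v_0\|_p\le C\lambda^{1/4-\nu/p}$. Hence $\|v\|_p\ge c\lambda^{-\nu/p}$ for small $\lambda$, and (2.3) gives $\kappa\ge c\lambda^{\nu/r-1}$.

Now (2.2), with $\gamma'=\lambda$ and $\gamma$ fixed, yields $\mathcal P[u]\le C\lambda^{r-\nu-1}$. By (1.2),
$$
\|\nabla u\|_2^2\le C\mathcal P[u]+\kappa^{-r}.
$$
Since $r-1=1/\sigma$, the stated bound follows. Sharpness follows from Theorem 3.1 and Proposition A.1. ∎

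*Proof of Corollary 3.3.* Theorems 3.1 and 3.2 give the limit and the equivalence of statements 1 and 2. They also show that statement 3 fails at a degenerate edge. It remains to prove statement 3 at a nondegenerate edge.

Here $\nu/r-1=-1/r$. We claim that for all $t>0$ and $v\in H^1\cap\operatorname{Ran}\Pi_+$,
$$
\|v\|_p^2\le Ct^{-1/r}\big(\langle v,Lv\rangle+t\|v\|_2^2\big). \tag{5.1}
$$
For small $t$ this is (2.3) combined with (4.3). For $t$ bounded away from zero it follows from the Gagliardo–Nirenberg inequality, because
$$
\|\nabla v\|_2^2\le\langle v,Lv\rangle+C\|v\|_2^2\qquad\text{on }\operatorname{Ran}\Pi_+ .
$$
For $g=+1$, the last inequality holds because $H\le a$ on that range.

Let $u$ be any soliton with frequency in the gap. Put $v=\Pi_+u$ and $Q=\langle v,(L+\lambda)v\rangle$. The equation gives
$$
0<\|u\|_p^p\le Q=\langle v,|u|^{p-2}u\rangle\le\|v\|_p\,Q^{1/p'} .
$$
So $Q\le\|v\|_p^p$. Taking $t=Q/\|v\|_2^2$ in (5.1) gives $\|v\|_p^p\le CQ\|v\|_2^{4/d}$. Therefore $\|u\|_2^{4/d}\ge1/C$, with $C$ independent of $u$ and $\mu$. ∎

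## 6. Counterexamples: proof of Theorem 3.4

### 6.1. The semi-infinite gap

Let $E_0=\inf\operatorname{spec}H$, and let $w>0$ be the periodic solution of $Hw=E_0w$. We use the standard ground state substitution $u=wv$, as in [HIJ, Section 2].

For a soliton with $\mu\le E_0$, put $Q=\langle u,(H-E_0)u\rangle=\int w^2|\nabla v|^2>0$. The equation, together with the Gagliardo–Nirenberg inequality for $v$, gives
$$
Q\le\|u\|_p^p\le C_d\Big(\frac{\max w}{\min w}\Big)^pQ\,\mathcal P[u]^{2/d}.
$$
Hence
$$
\mathcal P_{\min}(V)\ge c_d\Big(\frac{\min w}{\max w}\Big)^{d+2}>0. \tag{6.1}
$$

### 6.2. Dimensions $d\ge2$

Take the potential of Proposition A.1. By Theorem 3.2, the real ground states near its degenerate edge satisfy $\|u\|_{H^1}^2=O(\lambda^{1/4})$. This proves part 1. By (4.3), the right side of (2.2) is also $O(\lambda^{1/4})$.

### 6.3. Dimension one

Here every edge is nondegenerate. We instead repeat a defect mode with a long period. Small solitons near a linear bound state are familiar from [RW].

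*A defect mode.* Let $w_0$ be smooth, even, $1$-periodic and nonconstant, with $1\le w_0\le2$ and $w_0=1$ near the origin. The operator $H_0=-\partial_x^2+w_0''/w_0$ is nonnegative and its potential is not constant. By Borg's theorem [Bo], it has a finite gap.

Fix $E>0$ in that gap. Let $\phi_+$ be a real nonzero solution of $H_0\phi_+=E\phi_+$ on $[0,\infty)$ that decays exponentially. Continue it in $C^1$ to $x<0$ as a solution of $-\phi_+''=E\phi_+$. Choose $l>0$ with $\phi_+'(-l)=0$. Put
$$
w_\infty(x)=\begin{cases}1,&|x|\le l,\\ w_0(|x|-l),&|x|\ge l,\end{cases}\qquad H_\infty=-\partial_x^2+\frac{w_\infty''}{w_\infty}.
$$
Then $\phi(x)=\phi_+(|x|-l)$ is an eigenfunction of $H_\infty$ with eigenvalue $E$.

Imposing Dirichlet conditions at $\pm l$ changes the resolvent by a finite rank operator. So the essential spectrum of $H_\infty$ lies in $\operatorname{spec}H_0$. Hence, for some $\gamma\in(0,E)$, the operator $H_\infty$ has no spectrum in $[E-3\gamma,E)$.

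*Periodization.* For an integer $n\ge l$, put $T=l+n$. Let $w_n$ be the $2T$-periodic function equal to $w_\infty$ on $[-T,T]$. Since $w_0$ is even, $w_n$ is smooth and even, and it agrees with $w_\infty$ for $|x|\le3T/2$.

Put $H_n=-\partial_x^2+w_n''/w_n$. Its periodic ground state is $w_n$, with eigenvalue $0$. So (6.1) gives $\mathcal P_{\min}\ge c_1/8$ for every $n$.

Choose $\chi\in C_c^\infty(-\frac32,\frac32)$ with $\sum_j\chi(\cdot-2j)^2=1$, and put $\chi_j(x)=\chi(x/T-2j)$. On the support of $\chi_j$, the operator $H_n$ is a translate of $H_\infty$. Thus, for real $E'$ and $v\in H^2$,
$$
\operatorname{dist}(E',\operatorname{spec}H_\infty)^2\|v\|_2^2\le\sum_j\|(H_n-E')\chi_jv\|_2^2\le2\|(H_n-E')v\|_2^2+CT^{-2}\|v\|_{H^1}^2 .
$$
Apply this to Weyl sequences. It shows that the spectrum of $H_n$ below $E$ lies within $O(1/T)$ of $\operatorname{spec}H_\infty$.

*Small solitons.* Fix $\tau\in(0,\gamma)$ and set $\mu=E-\tau>0$. For large $n$, the operator $H_n-\mu$ has no spectrum in $(-\gamma,\tau/2)$. So $\mu$ lies in a finite gap.

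Also $(H_n-\mu)\chi_0\phi=\tau\chi_0\phi+o(1)$ in $L^2$ as $n\to\infty$. It follows that
$$
\langle\chi_0\phi,(H_n-\mu)^{-1}\chi_0\phi\rangle\to\|\phi\|_2^2/\tau .
$$
Hence $\kappa\ge c/\tau$ for large $n$, with $c$ independent of $\tau$. Since $r=3/2$, the right side of (2.2) is at most $C\tau^{1/2}$, again with $C$ independent of $\tau$.

### 6.4. Stability under perturbation

In Sections 6.2 and 6.3, the ratio of the right side of (2.2) to the lower bound (6.1) can be made arbitrarily small. In both cases $\gamma$ is fixed and $\|V_0-\mu\|_\infty$ stays bounded.

Fix such a pair $V_0,\mu$, and perturb $V_0$ slightly in $L^\infty$.

- The spectrum moves by at most $\|V-V_0\|_\infty$, so (2.2) still applies with $\gamma/2$ and $\gamma'/2$.
- The number $\kappa$ varies continuously, by the resolvent identity.
- The function $w$ varies continuously in the supremum norm, by simplicity of $E_0$ and elliptic regularity.

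The ratio therefore increases by at most a fixed factor. Taking a real ground state proves part 2. ∎

## 7. Summary and discussion

Concerning (Q1), Theorem 3.1 extends the leading order description of [IW] to every nondegenerate edge of every bounded periodic potential. It holds in every dimension and for every Sobolev-subcritical power. By [TY], this covers all edges of a generic potential.

Concerning (Q2), the limiting critical power always exists. It is positive exactly when the effective masses are finite.

Concerning (Q3), the conjectured threshold fails on an open set of potentials in every dimension. When $d\ge2$ there may be no positive threshold at all.

Our asymptotics are of leading order only. We do not obtain the higher correctors of [IW], the position of the soliton, a continuous branch, or stability. At a degenerate edge that has no type $\ell$ we prove only the upper bound of Theorem 3.2. The counterexamples use specially built potentials, so they do not decide the conjecture for the cosine lattices computed in [IW].

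## Appendix A. A potential with a quartic band edge

**Proposition A.1.** *For each $d\ge2$ there is a real-analytic symmetric periodic potential with a finite gap whose upper endpoint has type $(2,1,\dots,1)$.*

We couple two band minima so as to reproduce the dispersion relation of a Raman-coupled condensate [LJS]. That relation is quartic at the point where a single minimum splits into two.

*Proof.* **Step 1: one-dimensional data.** Let $h=-\partial_x^2+q$ with $q=s\cos x$, and let $[e_j^-,e_j^+]$, $j\ge0$, be its bands. As $|s|\to\infty$, the first band shrinks to zero width and the first gap becomes arbitrarily wide [DL, §28.8]. Fix $s$ with
$$
e_1^--e_0^+>e_0^+-e_0^- .
$$

Regard $h$ as $4\pi$-periodic. Then $e_0^-$ and $e_1^-$ are simple eigenvalues of $h(0)$. Their real normalized eigenfunctions $\varphi_0>0$ and $\varphi_1$ are $2\pi$-periodic and $2\pi$-antiperiodic, respectively. The function $\varphi_0$ is even.

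The function $\varphi_1$ is odd about either $0$ or $\pi$. After a shift by $\pi$, which only changes the sign of $s$, we may assume that it is odd about $0$.

The corresponding eigenvalues of $h(\xi)$ are $e_j^-+\alpha_j\xi^2+O(\xi^4)$, with $\alpha_j>0$ [E]. The normalized eigenfunctions can be chosen as
$$
\varphi_j(\cdot\,;\xi)=\varphi_j+i\xi\psi_j+O(\xi^2),\qquad(h-e_j^-)\psi_j=2\varphi_j',\qquad\psi_j\perp\varphi_j .
$$
Here $\psi_j$ is real and has parity opposite to that of $\varphi_j$. Both $\psi_j$ and $\varphi_j(\cdot\,;\xi)$ have the same periodicity or antiperiodicity as $\varphi_j$. Put
$$
Y_1=\varphi_1\psi_0-\varphi_0\psi_1,\qquad Y_2=\varphi_0\varphi_1 .
$$
Both are antiperiodic. The function $Y_1$ is even about $0$, and $Y_2$ is even about $\pi$.

We check that $Y_1\not\equiv0$. Otherwise $\psi_1=\chi\varphi_1$, where $\chi=\psi_0/\varphi_0$ is periodic. The equation for $\psi_1$ then reads $((1+\chi')\varphi_1^2)'=0$. Since $\varphi_1(0)=0$, this forces $\chi'=-1$, which is impossible for a periodic function.

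**Step 2: coupling two minima.** On $\mathbb R^2$, with $\Gamma=(4\pi\mathbb Z)^2$, the operator $H_0=-\Delta+q(x_1)+q(x_2)$ has the gap $(2e_0^+,b_0)$, where $b_0=e_0^-+e_1^-$. The endpoint $b_0$ is attained only at $\xi=0$, with multiplicity two. Near $\xi=0$ the eigenfunctions are
$$
w_1(\xi)=\varphi_1(x_1;\xi_1)\varphi_0(x_2;\xi_2),\qquad w_2(\xi)=\varphi_0(x_1;\xi_1)\varphi_1(x_2;\xi_2).
$$
The eigenvalues are $b_0+a_j(\xi)+O(|\xi|^4)$, where
$$
a_1=\alpha_1\xi_1^2+\alpha_0\xi_2^2,\qquad a_2=\alpha_0\xi_1^2+\alpha_1\xi_2^2 .
$$

Let $W=Y_1(x_1)Y_2(x_2)$ and $U=w_1(0)^2-w_2(0)^2$. The function $U$ is not identically zero, since only $w_1(0)$ vanishes on the line $x_1=0$. Define
$$
V=q(x_1)+q(x_2)+\delta W-\delta^2tU ,
$$
with $\delta$ small and $t$ in a bounded interval. This potential is real-analytic and symmetric about $(0,\pi)$.

Let $M(\xi,\delta,t)$ be the matrix of $H(\xi)-b_0$ on the two-dimensional spectral subspace near $b_0$. We use an analytic orthonormal frame which equals $(w_1(\xi),w_2(\xi))$ at $\delta=0$.

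By antiperiodicity, $\langle w_j(\xi),Ww_j(\xi)\rangle=0$. Since $Y_1\varphi_0\varphi_1$ is odd,
$$
\langle w_1(\xi),Ww_2(\xi)\rangle=i\beta\xi_1+O(|\xi|^2),\qquad \beta=\operatorname{Av}(Y_1^2)\operatorname{Av}(Y_2^2)>0 .
$$
These numbers are the entries of $\partial_\delta M|_{\delta=0}$, up to $O(|\xi|^2)$. Indeed, the derivative of the frame enters only through products with $M(\xi,0,t)=O(|\xi|^2)$.

At $\xi=0$, the coefficient of $\delta^2$ in $M$ has the entries
$$
-\langle w_i,W(H_0-b_0)^{-1}Ww_j\rangle-t\langle w_i,Uw_j\rangle ,
$$
where the inverse is the reduced resolvent. This matrix is diagonal, because $w_1$ and $w_2$ have opposite parity in $x_1$. Write its diagonal entries as $b_1$ and $b_1+\tau$. Then $\tau=\text{const}+t\operatorname{Av}(U^2)$, so we may use $\tau$ as the parameter in place of $t$.

It follows that $\delta^{-2}M(\delta\eta,\delta,t)-b_1I$ is analytic in $(\eta,\delta,\tau)$ for bounded $\eta$ and small $\delta$. At $\delta=0$ it equals
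$$
M_0=\begin{pmatrix}a_1(\eta)&i\beta\eta_1\\-i\beta\eta_1&a_2(\eta)+\tau\end{pmatrix},\qquad\det M_0=a_1a_2+\tau\alpha_0\eta_2^2+(\tau\alpha_1-\beta^2)\eta_1^2 .
$$

**Step 3: tuning.** Let $\omega_\delta(\eta,\tau)$ be the lower eigenvalue of the rescaled matrix, and put $\tau_*=\beta^2/\alpha_1$. Near $(\eta,\delta,\tau)=(0,0,\tau_*)$ this eigenvalue is simple, hence analytic. It is even in $\eta_1$ and in $\eta_2$, by the symmetry of $V$.

The upper eigenvalue of $M_0$ is $\tau+O(|\eta|^2)$. The formula for the determinant therefore gives
$$
\partial_{\eta_1}^2\omega_0(0,\tau)=2(\alpha_1-\beta^2/\tau),
$$
which has a simple zero at $\tau_*$. By the implicit function theorem, there is $\tau(\delta)\to\tau_*$ with $\partial_{\eta_1}^2\omega_\delta(0,\tau(\delta))=0$. With this choice, uniformly in small $\delta$,
$$
\omega_\delta(\eta)-\omega_\delta(0)=c_1(\delta)\eta_1^4+c_2(\delta)\eta_2^2+O(\eta_1^6+\eta_1^2\eta_2^2+\eta_2^4). \tag{A.1}
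$$
As $\delta\to0$, we have $c_1\to\alpha_0\alpha_1/\tau_*$, $c_2\to\alpha_0$ and $\omega_\delta(0)\to0$.

For small $\delta>0$, the point $\xi=0$ is the only global minimum of the bands above the gap. We check this in four regions.

1. For $0<|\eta|\le\eta_0$, with $\eta_0$ small and fixed, it follows from (A.1).
2. For $\eta_0\le|\eta|\le\eta_\infty$, with $\eta_\infty$ fixed, it follows from uniform convergence. Indeed, $M_0$ is positive definite at $\tau_*$ for $\eta\ne0$.
3. For $\eta_\infty\delta\le|\xi|\le\xi_0$, with $\xi_0$ small, we have $M\ge c|\xi|^2-C\delta|\xi|-C\delta^2$. This exceeds $(b_1+1)\delta^2$ if $\eta_\infty$ is chosen large.
4. All remaining eigenvalues above the gap, including those with $|\xi|\ge\xi_0$, exceed $b_0+c$ at $\delta=0$. They move by $O(\delta)$.

The spectrum below the gap also moves by $O(\delta)$, so the gap stays open. By (A.1), its upper endpoint is simple and has type $(2,1)$.

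**Step 4: higher dimensions.** Let $(a,b)$ be the gap just obtained, and let $E_0$ be the bottom of that planar spectrum. Add $\tilde q(x_3)+\dots+\tilde q(x_d)$ to $V$. Here $\tilde q$ is a cosine potential so deep that
$$
(d-2)(\tilde e_0^+-\tilde e_0^-)<b-a,\qquad\tilde e_1^--\tilde e_0^->b-E_0 .
$$
By separation of variables, $b+(d-2)\tilde e_0^-$ is the upper endpoint of a finite gap. It is simple and has type $(2,1,\dots,1)$. ∎
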